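\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\rB}{\mathscr B}
\newcommand{\rI}{\mathscr I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Topological Limits of the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

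\begin{abstract}
Freed and Teleman identified Kramers--Wannier duality for a finite group~$G$,
on each finite lattice, with electromagnetic duality of three-dimensional gauge
theory. We carry their theorem to infinite volume. If the transfer matrix is
gapped with one invariant vacuum, the Ising partition functions on square-tiled
surfaces converge exponentially, in every $G$-bundle and up to local factors, to
those of the topological boundary theory of a subgroup~$H$. No central extension
occurs. This proves their conjectured Landau classification, with first-order
transitions defined by degeneracy of invariant vacua; for strictly positive
weights the definition by Gibbs measures suffices. For abelian~$G$, duality
replaces $H$ by its annihilator. The hypothesis is open and can be tested on a
single torus. When it is dropped, central extensions can occur.
\end{abstract}
\maketitle

Kramers and Wannier~\cite{KW} used their duality to locate the critical
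temperature of the two-dimensional Ising model. Their argument has two halves.
One is an identity between finite sums, relating high to low temperature. The
other concerns infinite volume, where that identity should exchange an ordered
phase with a disordered one.

Freed and Teleman~\cite{FT} gave the first half a topological form. They regard
the Ising model of a finite group~$G$ as a boundary theory for three-dimensional
$G$-gauge theory. Their main theorem \cite[Theorems~1.13 and~8.13]{FT} says that
electromagnetic duality of the bulk induces Kramers--Wannier duality on the
boundary, exchanging order and disorder operators. For the second half they give
a heuristic discussion and a conjecture \cite[Conjecture~5.4]{FT}: away from
phase transitions, a gapped model is described at low energy by the topological
boundary theory~$\rB_H$ of a subgroup~$H$. The conjecture excludes direct sums,
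and it excludes the twists by central extensions that describe symmetry
protected phases. The existence of the low energy theory is assumed there.

This paper supplies the second half.

\begin{enumerate}
\item We derive the topological limit from the spectral gap, on surfaces of
every positive genus, and show that it is~$\rB_H$ (Theorem~\ref{thm:limit} and
Corollary~\ref{cor:conj}). The group is arbitrary, and there is no small
parameter or correlation inequality.
\item We extend the duality theorem to the limit. It exchanges the unbroken
subgroup with its annihilator, and these two groups label the disorder and order
operators that condense (Theorem~\ref{thm:dual}).
\item We characterize the weights in these phases by one inequality on one
finite torus. In particular the phases are open (Theorem~\ref{thm:test}).
\item We exhibit a gapped admissible weight whose torus limit contains a
nontrivial central extension (Theorem~\ref{thm:example}). Nonnegativity of the
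weights does not by itself rule these out.
\end{enumerate}

The finite-lattice duality has been generalized to fusion categories and Hopf
algebras \cite{AFM,DI,LCT}; those dualities are exact identities at finite size.
Closer to our subject, Levin~\cite{Le} proved that a gapped spin chain with
$\ZZ/2$ symmetry has an order parameter or a disorder parameter. Topological
field theories were extracted from fixed-point matrix product states
in~\cite{KTY}, and the conflict between positivity and symmetry protected phases
was studied in~\cite{EKLH}. Our finite test is a variant of the purity bootstrap
introduced by OpenAI~\cite{OAI} and developed in \cite{Gr,Lu}. In particular,
Grover~\cite{Gr} uses twists to certify the $\#G$ low-lying states of a
completely broken abelian symmetry. Our variant allows any group and any
unbroken subgroup. Other borrowed ideas are credited where they appear. We know
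of no earlier proof of the higher genus limit, which is needed because tori do
not detect every central extension.

Section~\ref{sec:summary} states the results and their limitations, and
\S\ref{sec:review} fixes notation. In~\S\ref{sec:gap} we convert the gap into
estimates on tori. Vacua and a local order parameter are constructed
in~\S\ref{sec:vacua}, and twisted sectors are treated in~\S\ref{sec:twist}. The
first three theorems are proved in~\S\ref{sec:surfaces}, and the example
occupies~\S\ref{sec:example}.

\section{Summary of the paper}\label{sec:summary}

\subsection{The model}
Fix a finite group~$G$. A nonzero function $\theta\colon G\to\RR$ is
\emph{admissible} if it is nonnegative and the matrix $\theta(s^{-1}t)$ is
symmetric and positive semidefinite \cite[\S4.1]{FT}. Let $\cM_G$ be the space
of admissible functions up to scale. For a surface~$Y$ with a lattice~$\Lambda$,
and a principal $G$-bundle~$Q$ with parallel transports~$\gamma_{uv}$ along the
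edges, the Ising partition function is
\[
 \rI_\theta(Y,\Lambda)[Q]=\sum_{s}\ \prod_{\text{edges }uv}
 \theta(s_u^{-1}\gamma_{uv}s_v).
\]
For a subgroup~$H$, the topological theory~$\rB_H$ assigns to~$Q$ the number of
sections of~$Q/H$. To a circle with holonomy~$g$ it assigns
$\Fun\bigl((G/H)^g\bigr)$, the functions on the fixed set of~$g$. A class
$\alpha\in H^2(H;\TT)$ gives a theory~$\rB_{H,\alpha}$, in which each section is
weighted by the integral of~$\alpha$. These are all the indecomposable
topological boundary theories; see~\cite{Os} and \cite[\S3.5]{FT}.

\subsection{Gaps and vacua}
As in \cite[\S5]{FT}, the Hamiltonian comes from the square lattice. Let
$T_{N,g}$ be the transfer matrix on a circle with $N$~sites and holonomy~$g$,
and put $T_N=T_{N,e}$. We always scale~$\theta$ so that the free energy
vanishes, that is, $\|T_N\|^{1/N}\to1$.

\begin{definition}\label{def:gap}
The weight~$\theta$ is \emph{gapped} if, for some $m>0$, the number of
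eigenvalues of~$T_N$ on $G$-invariant vectors that exceed~$e^{-m}$ is bounded
in~$N$.
\end{definition}

We will see that in this case some number $k\ge1$ of the invariant eigenvalues
tend to~$1$, while the rest stay below a constant less than~$1$. We call $k$ the
number of \emph{invariant vacua}, and we call $\theta$ \emph{simple} if it is
gapped with $k=1$.

\subsection{The topological limit}
A \emph{square-tiled surface} is a closed connected surface glued from
$d$~unit squares, right sides to left sides and tops to bottoms. It is oriented,
and every positive genus occurs. Each corner~$p$ is a cone point whose angle is
$2\pi j_p$ for an integer $j_p\ge1$. Divide each square into $N^2$ small
squares, and let $\Lambda_N$ be the lattice that joins the centers of adjacent
ones.

\begin{theorem}\label{thm:limit}
Let $\theta$ be gapped, and either simple or strictly positive. Then there is a
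finite $G$-set $X=\coprod_{i=1}^kG/H_i$ with the following properties.
\begin{enumerate}
\item[(i)] For some $c>0$ and all large~$N$, the matrix $T_{N,g}$ has $\#X^g$
eigenvalues $1+O(e^{-cN})$, and its other eigenvalues are at most~$e^{-c}$. As
$g$ varies, the top eigenspaces form the equivariant vector bundle
$\bigoplus_i\rB_{H_i}(S^1)$.
\item[(ii)] There are numbers $w_{i,j}>0$, with $w_{i,1}=1$, such that for every
square-tiled surface~$Y$ there is $c>0$ with
\begin{equation}\label{eq:main}
 \rI_\theta(Y,\Lambda_N)[Q]=\sum_{i=1}^k\Bigl(\prod_p w_{i,j_p}\Bigr)
 \rB_{H_i}(Y)[Q]+O(e^{-cN})\qquad\text{for all }Q.
\end{equation}
\item[(iii)] If $k\ge2$, there are at least two Gibbs measures on~$G^{\ZZ^2}$
that are invariant under both $G$ and translations.
\end{enumerate}
\end{theorem}

The factors $w_{i,j}$ are local contributions of the cone points and do not
depend on~$Q$. The proof is in \S\S\ref{ss:surf}--\ref{ss:gibbs}.

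\subsection{Landau's classification}
The locus of phase transitions is left informal in~\cite{FT}. We count a gapped
weight with $k\ge2$ as a first-order transition, since vacua unrelated by the
symmetry then coexist. For strictly positive weights, part~(iii) shows that such
a point is also a first-order transition in the sense of Gibbs measures. With
this reading, the conjecture holds.

\begin{corollary}\label{cor:conj}
Let $\theta$ be gapped. Assume that $k=1$, or that $\theta$ is strictly positive
and has only one Gibbs measure invariant under $G$ and translations. Then there
is a subgroup $H=H(\theta)$ such that on every square-tiled surface
$\rI_\theta(Y,\Lambda_N)$ converges to a positive multiple of~$\rB_H(Y)$. If
the limits are also nonzero multiples of $\rB_{H',\alpha}(Y)$, then $\alpha=0$
and $H'$ is conjugate to~$H$.
\end{corollary}

\subsection{Duality in the limit}
On the $N\times N$ torus with the trivial bundle, $N$~even, place a pair of
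opposite order or disorder operators \cite{KC}, \cite[\S4.4]{FT} on one
horizontal line at distance $N/2+1$. We say that the operator \emph{condenses}
if the normalized two-point function has a nonzero limit.

\begin{theorem}\label{thm:dual}
\begin{enumerate}
\item[(i)] Let $G$ be abelian, with Fourier dual weight~$\theta^\vee$ on the
character group. Then $\theta$ is gapped if and only if $\theta^\vee$ is, with
the same~$k$. If they are simple, then $H(\theta^\vee)=H(\theta)^\perp$.
\item[(ii)] Let $\theta$ be simple and strictly positive. The disorder operator
of $g\in G$ condenses if and only if $g$ is conjugate into~$H(\theta)$.
\item[(iii)] Let $G$ be abelian, $\theta$ simple, and $\theta^\vee$ strictly
positive. The order operator of a character~$\chi$ condenses if and only if
$\chi\in H(\theta)^\perp$.
\item[(iv)] For any~$G$ and simple~$\theta$, the partition vectors of the dual
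model of \cite[Theorem~8.13]{FT} converge, up to scale, to those of the boundary
theory defined by the $\Rep(G)$-module $\Rep\bigl(H(\theta)\bigr)$.
\end{enumerate}
\end{theorem}

We prove this in~\S\ref{ss:dual}.

\subsection{A finite test}
Let $W(N,M)$ be the trace of $T_N^M$ on invariant vectors. It is at least~$1$.

\begin{theorem}\label{thm:test}
There is $\delta_0>0$, depending only on~$\#G$, such that $\theta$ is simple if
and only if $W(L,L)<1+\delta_0$ for some~$L$. The simple weights form an open
subset of~$\cM_G$. On it the conjugacy class of $H(\theta)$ is locally constant,
and every class occurs.
\end{theorem}

The proof is in~\S\ref{ss:open}.

\begin{remark}
Suppose that $G$ is abelian, that $\#G$ is not a square, and that $\theta$ is
self-dual under some isomorphism $G\cong G^\vee$. Since $\#H=\#H^\perp$ is
impossible, $\theta$ is gapless or a first-order transition, and
$W(L,L)\ge1+\delta_0$ for all~$L$. This version of the argument of Kramers and
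Wannier does not assume that the transition is unique.
\end{remark}

\subsection{Central extensions}
Theorem~\ref{thm:limit} fails if both of its alternative hypotheses are dropped.

\begin{theorem}\label{thm:example}
There are a finite $2$-group~$G$, a nonzero class $\alpha\in H^2(G;\TT)$, and a
gapped admissible weight with $k=2$ whose torus partition functions converge to
those of $\rB_G\oplus\rB_{G,\alpha}$. No sum of theories~$\rB_H$ has these
values.
\end{theorem}

\subsection{What is not proved}
Definition~\ref{def:gap} measures energies from the bulk vacuum energy. It is
equivalent to a uniform gap above boundedly many lowest states together with
$\|T_N\|\to1$. The latter condition belongs to the standing assumption
of~\cite[\S5]{FT} that the low energy theory is topological; we do not derive it
from the former. We do not prove the Gibbs phase rule for~$\cM_G$, that is, that
the locus $k\ge2$ has empty interior. Nor do we classify the limits with $k\ge2$
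when $\theta$ has zeros. Finally, our limits concern circles and closed
surfaces. They single out the extended theory~$\rB_H$, but we make no
convergence statement for the category attached to a point.

\section{Review of transfer matrices}\label{sec:review}

We allow general spin spaces, since \S\ref{sec:surfaces} uses several copies of
the Ising model at once.

\begin{definition}
A \emph{model} consists of a finite set~$S$, a nonzero symmetric positive
semidefinite matrix $\theta(s,t)$ on~$S$ with nonnegative entries, and a finite
group~$\Gamma$ acting on~$S$ and preserving~$\theta$.
\end{definition}

The Ising model has $S=\Gamma=G$ and $\theta(s,t)=\theta(s^{-1}t)$. The notions
``gapped'' and ``simple'' and the function~$W$ make sense for any model.

On $\cH_N=\RR^{S^N}$ let $K=\theta^{\otimes N}$, let
$U_b\delta_\sigma=\delta_{b\sigma}$ for $b\in\Gamma$, and let $V_a$ be
multiplication by
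\[
 \theta(\sigma_0,\sigma_1)\cdots\theta(\sigma_{N-2},\sigma_{N-1})\,
 \theta(\sigma_{N-1},a\sigma_0).
\]
Put $V=V_e$, $T_{a,a'}=V_a^{1/2}KV_{a'}^{1/2}$, $T_a=T_{a,a}$ and $T=T_e$. We
add the subscript~$N$ when needed. Each $T_a$ is positive semidefinite with
nonnegative entries, and $U_bT_aU_b^{-1}=T_{bab^{-1}}$.

Consider the torus with $N$~columns and $M$~rows. Twist by~$a$ the \emph{seam}
of edges that close up the rows, and by~$b$ the edges that close up the columns.
We allow $ab\ne ba$, in which case one face has nontrivial holonomy. Reading the
partition function by rows and then exchanging the axes gives
\begin{equation}\label{eq:Z}
 Z_{N,M}(a,b)=\tr\bigl(T_a^{M-1}T_{a,bab^{-1}}U_b\bigr)=Z_{M,N}(b,a).
\end{equation}
In particular,
\begin{equation}\label{eq:cross}
 \tr T_{N,a}^M=\tr\bigl(U_aT_M^N\bigr),\qquad
 W(N,M)=\frac1{\#\Gamma}\sum_{a\in\Gamma}\tr T_{M,a}^N.
\end{equation}
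Write $Z_{N,M}=Z_{N,M}(e,e)$ and $\lambda_N=\|T_N\|$.

\begin{lemma}\label{lem:basic}
The limit $f=\lim N^{-1}\log\lambda_N$ exists, and
\begin{equation}\label{eq:f}
 0\le\log Z_{N,N}-fN^2\le2N\log\#S.
\end{equation}
So $f$ is continuous in~$\theta$. After scaling to $f=0$, we have
$1\le\lambda_{N+1}\le\lambda_N\le\#S$ and $\|T_{N,a,a'}\|\le\lambda_N$, and
\begin{gather}
 W(N,M)\ge\lambda_N^M,\qquad W(N,M)\ge\lambda_M^N/\#\Gamma,\label{eq:low}\\
 W(N,M+1)\le\lambda_NW(N,M),\qquad W(N+1,M)\le\lambda_MW(N,M).\label{eq:mono}
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:cross},
$\lambda_N=\lim_M(\tr T_M^N)^{1/M}\ge\limsup_M\lambda_M^{N/M}$. So the limit
exists and $\lambda_N\ge e^{Nf}$. The largest entry~$t$ of~$\theta$ lies on the
diagonal, and a constant row gives $\lambda_N\ge t^{2N}$. Hence $f$ is finite.
Scale to $f=0$; then $t\le1$ and $\lambda_1\le\#S$.

Taking $M$th roots in $Z_{N+1,M}\le\lambda_MZ_{N,M}$ gives
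$\lambda_{N+1}\le\lambda_N$. Thus $1\le Z_{N,N}\le(\#S)^{2N}$, which
is~\eqref{eq:f}. Equation~\eqref{eq:cross} gives
$\tr T_{N,a}^M\le\tr T_N^M$, so $\|T_a\|\le\lambda_N$. Also
$\|T_{a,a'}\|^2\le\|T_a\|\,\|T_{a'}\|$. Averaging a nonnegative top eigenvector
of~$T$ over~$\Gamma$ shows that $\lambda_N$ is an invariant eigenvalue. Now
\eqref{eq:low} and~\eqref{eq:mono} follow from the two expressions for~$W$.
\end{proof}

From now on $f=0$. Statements involving several lengths are asymptotic, with the
ratios of the lengths bounded by an arbitrary fixed constant, unless we say
otherwise. A quantity is \emph{negligible} if it is $O(e^{-cL})$ for some $c>0$,
where $L$ is the smallest length. We write~$\approx$ for equality up to a
negligible error. Vectors are measured in~$\ell^2$, measures in total variation,
and operators on~$\cH_N$ in the trace norm. The Hilbert--Schmidt norm
is~$\|\cdot\|_2$.

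\section{The spectral gap}\label{sec:gap}

\subsection{Consequences of a gap}
We will repeatedly recognize a projection from three traces.

\begin{lemma}\label{lem:three}
Let $B$ be positive semidefinite with $\tr B-2\tr B^2+\tr B^3\le\eta$. Its
eigenvalues below~$\frac12$ have sum at most~$4\eta$. The other eigenvalues
satisfy $\sum|x_i-1|\le2\sqrt{\eta\tr B}$.
\end{lemma}

\begin{proof}
The hypothesis says that $\sum x_i(1-x_i)^2\le\eta$. At most $2\tr B$
eigenvalues are at least~$\frac12$; apply Cauchy--Schwarz to them.
\end{proof}

\begin{proposition}\label{prop:gap}
The following are equivalent.
\begin{enumerate}
\item[(a)] The model is gapped.
\item[(b)] $\lambda_N\approx1$.
\item[(c)] $T_N^M\approx P_N$ for spectral projections~$P_N$ whose rank~$r$ is
independent of~$N$ for large~$N$.
\end{enumerate}
In that case $W(N,M)\approx k$, the rank of the invariant part of~$P_N$, which
is also independent of~$N$ for large~$N$.
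\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). In this step the lengths need not be comparable. Let
$\eps_N=\log\lambda_N$, which decreases to some $\eps_\infty\ge0$. If at most
$k_0$ invariant eigenvalues exceed~$e^{-m}$, then
\begin{equation}\label{eq:tail}
 W(N,M+j)\le k_0\lambda_N^{M+j}+e^{-mj}W(N,M).
\end{equation}
Fix $M_0$ with $\eps_{M_0}\le\eps_\infty+m/4$. By~\eqref{eq:cross},
$W(N,M_0)\le(\#S)^{M_0}\lambda_{M_0}^N$. So for $M_0\le M\le N\le2M$,
\[
 W(N,M)\le k_0e^{M\eps_M}+Ce^{N\eps_M-mM/2}.
\]
At $N=2M$ the left side is at least $e^{2M\eps_M}/\#\Gamma$, so $M\eps_M$ is
bounded. The case $N=M$ then bounds $W(M,M)$. By~\eqref{eq:mono},
$W(N,M)\le Ce^{N\eps_M}$ for all $N\ge M$.

Fix a large~$j$. Let $M\ge j$ with $\eps_M>0$, and put
$N=\lfloor mj/\eps_M\rfloor$. Since $M\eps_M$ is bounded, $N\ge M+j$. Then
\eqref{eq:low} and~\eqref{eq:tail} give
\[
 e^{N\eps_{M+j}}\le\#\Gamma\cdot W(N,M+j)\le C',
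\]
with $C'$ independent of~$j$. For $j$ large enough this says that
$\eps_{M+j}\le\eps_M/2$, which proves~(b).

(b)$\Rightarrow$(c). By~\eqref{eq:mono}, $W$ is nonincreasing in each variable
up to exponentially small, hence summable, errors. So $W(L,L)$ has a limit
$k\ge1$. For $L\le N,M\le L'$ we have, up to negligible errors,
\begin{equation}\label{eq:sandwich}
 k\le W(L',L')\le W(N,M)\le W(L,L).
\end{equation}
Let $x_1\ge x_2\ge\cdots$ be the invariant eigenvalues of~$T_L^L$. Their first
three power sums tend to~$k$. By Lemma~\ref{lem:three}, $k$ is an integer and
$\rho=\sum_{i>k}x_i\to0$. Put $d_L=W(L,L)-k$. Up to negligible errors we have
$x_i\le1$, and therefore
\[
 k\le W(L,2L)\le\sum_{i\le k}x_i+\rho^2=k+d_L-\rho+\rho^2 .
\]
This gives $\rho\le2d_L$ and $d_{2L}\le W(L,2L)-k\le\rho^2$, again up to
negligible errors. Hence $|d_{2L}|\le8d_L^2+O(e^{-cL})$. Since $d_L\to0$, it
decays exponentially along a doubling sequence. By~\eqref{eq:sandwich},
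$W(N,M)\approx k$.

Now apply Lemma~\ref{lem:three} to $B=\bigoplus_aT_{N,a}^M$, for which
$\tr B^j=\#\Gamma\cdot W(jM,N)$. It shows that $T_N^M$ is negligibly close to a
spectral projection~$P_N$, the same one for all comparable~$M$. The ranks
satisfy $r_N\approx Z_{N,N+1}\approx r_{N+1}$, so they are eventually constant.

(c)$\Rightarrow$(a). All but $r$ eigenvalues~$\mu$ satisfy $\mu^N=O(e^{-cN})$.
\end{proof}

\subsection{The finite test}
The doubling scheme below follows \cite{OAI,Gr}. The new point is that $W$ has
one vacuum when read by rows and $\#\Gamma$ vacua when read by columns, whatever
the unbroken subgroup.

\begin{proposition}\label{prop:test}
There is $\delta_0>0$, depending only on~$\#\Gamma$, such that
$W(L,L)\le1+\delta_0$ for one~$L$ implies that the model is simple. The
constants in Proposition~\ref{prop:gap}\textup{(c)} then depend only on $L$,
$\#\Gamma$, and the bound on ratios of lengths.
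\end{proposition}

\begin{proof}
Let $W(L,L)=1+\delta$ with $\delta$ small. Then $\lambda_L^L\le1+\delta$, so
$1\le W(N,M)\le(1+\delta)^7$ for $L\le N,M\le4L$. Let $x_i$ be the eigenvalues
of $\bigoplus_aT_{2L,a}^L$, and put
\[
 p_j=\frac1{\#\Gamma}\sum_ix_i^j=W(jL,2L)=1+O(\delta),\qquad1\le j\le4.
\]
By Lemma~\ref{lem:three}, exactly $\#\Gamma$ of the~$x_i$ are at
least~$\frac12$, and the rest have sum~$O(\delta)$. Cauchy--Schwarz, applied to
the large ones, gives $p_4\ge p_2^2-O(\delta^2)$.

On the other hand, the invariant eigenvalues of~$T_{4L}^L$ other than the top
one have sum $W(4L,L)-\lambda_{4L}^L=O(\delta)$. Therefore
\[
 p_4=W(4L,2L)\le\lambda_{4L}^{2L}+O(\delta^2)
 \le\lambda_{2L}^{2L}+O(\delta^2)\le p_2+O(\delta^2).
\]
It follows that $W(2L,2L)=p_2\le1+C\delta^2$, with $C$ depending only
on~$\#\Gamma$. For $\delta_0$ small, iteration gives
$W(2^jL,2^jL)\le1+2^{-2^j}$. By \eqref{eq:low} and~\eqref{eq:mono},
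$\lambda_N\approx1$ and $W(N,M)\approx1$, with constants of the stated kind. The
last step in the proof of (b)$\Rightarrow$(c) preserves this uniformity.
\end{proof}

\section{Vacua and order parameters}\label{sec:vacua}

The model is gapped throughout this section.

\subsection{A positive basis of vacua}
The next lemma is a quantitative Perron--Frobenius theorem, akin to results on
metastability and spectral partitioning \cite{Da,LOT}.

\begin{lemma}\label{lem:basis}
Let $P$ be an orthogonal projection of rank~$r$ on~$\RR^\Sigma$, within~$\eta$
in~$\|\cdot\|_2$ of a matrix with nonnegative entries. If $\eta$ is small in
terms of~$r$, there are a partition $\Sigma=E_1\sqcup\dots\sqcup E_r$ and
nonnegative unit vectors~$\phi_i$ supported in~$E_i$ such that
$P-\sum\phi_i\otimes\phi_i$ has trace norm $O_r(\sqrt\eta)$.
\end{lemma}

\begin{proof}
Write $P(\sigma,\tau)=F(\sigma)\cdot F(\tau)$ with $F\colon\Sigma\to\RR^r$. Let
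$\nu$ be the measure on the unit sphere that puts mass $|F(\sigma)|^2$ at
$F(\sigma)/|F(\sigma)|$. It has mass~$r$, and $\int uu^\top d\nu=1$. Put
$t=u\cdot v$, and integrate against $\nu\otimes\nu$. Then
\[
 \iint t^2=r,\qquad\iint t=\Bigl|\int u\,d\nu\Bigr|^2\le r,\qquad
 \iint t_-^2\le\eta^2,
\]
where $t_-$ is the negative part. The function $d(u,v)=|t|(1-t)$ satisfies
$0\le d\le t-t^2+4t_-$, so $\iint d\le4r\eta$.

By the Cauchy--Binet formula, $\int\det(u_1,\dots,u_r)^2d\nu^{\otimes r}=r!$.
Hence $\det^2\ge r!/2r^r$ on a set of measure at least~$r!/2$. In this set
choose $u_1,\dots,u_r$ with $\int d(u,u_i)\,d\nu(u)=O(\eta)$ and
$d(u_i,u_j)=O(\eta)$ for $i\ne j$. The determinant keeps $u_i\cdot u_j$ away
from~$1$, so $u_i\cdot u_j=O(\eta)$. Thus the vectors $\psi_i=F\cdot u_i$ form a
basis of the range of~$P$, orthonormal up to~$O(\eta)$.

Put $\sigma$ in a cell~$E_i$ for which $|\psi_i(\sigma)|$ is largest. Suppose
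that $\sigma\notin E_i$ or $\psi_i(\sigma)<0$. Then
$t=u_i\cdot F(\sigma)/|F(\sigma)|$ is at most~$\frac34$, so $t^2\le4|t|(1-t)$.
Hence replacing $\psi_i$ by its positive part on~$E_i$ changes it
by~$O(\sqrt\eta)$. Normalize the result.
\end{proof}

We also use the following observation.
\begin{equation}\label{eq:perm}
\parbox{.82\textwidth}{If $r$ nonnegative vectors in~$\RR^r$ are orthonormal up
to a small error~$\eta$, they are within $O_r(\eta)$ of the standard basis, in
some order.}
\end{equation}
Indeed, each vector has a coordinate of size at least $1/2\sqrt r$, and this
forces the same coordinate of the others to be~$O_r(\eta)$. Applied to inner
products, \eqref{eq:perm} shows that the~$\phi_i$ are unique up to order and an
error $O_r(\sqrt\eta)$.

Since $P_N\approx T_N^N$, we obtain \emph{vacua}~$\phi_x$, indexed by a
set~$X_N$ of size~$r$, with $P_N\approx\sum\phi_x\otimes\phi_x$. The
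\emph{label} of a row~$\sigma$ is the~$x$ with $\sigma\in E_x$. By uniqueness,
$\Gamma$ and the rotations of the circle act on~$X_N$, with
$U_\gamma\phi_x\approx\phi_{\gamma x}$. There are $k$ orbits of~$\Gamma$.

A \emph{band} is a set of consecutive rows $\sigma^0,\dots,\sigma^h$. On its
configurations define the measure
\[
 \mu_x=\phi_x(\sigma^0)\,T(\sigma^0,\sigma^1)\cdots
 T(\sigma^{h-1},\sigma^h)\,\phi_x(\sigma^h).
\]
Since $T^i\phi_x\approx\phi_x$ for $i=O(N)$, each row has law
$\approx\phi_x^2$ under~$\mu_x$.

\begin{lemma}\label{lem:bands}
On the untwisted $N\times M$ torus, consider a fixed number of bands separated
by gaps comparable to~$N$. Their joint law is
$\approx r^{-1}\sum_x\bigotimes\mu_x$.
\end{lemma}

\begin{proof}
We may assume there are at least two bands. The law is a cyclic product of band
weights and powers~$T^g$, divided by $Z_{N,M}\approx r$. Replace one~$T^g$ by
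$\sum\phi_x\otimes\phi_x$. By Cauchy--Schwarz, the change in total variation is
at most $\|T^g-\sum\phi_x\otimes\phi_x\|_2$ times the Hilbert--Schmidt norm of
the remaining product, which is bounded. Do this for each gap. A term with
different vacua at the two ends of a band has negligible mass, because
$\ip{\phi_x}{T^h\phi_y}\approx0$ for $x\ne y$.
\end{proof}

So, outside a negligible event, all rows have one label, the \emph{row label},
and it is nearly uniform. Given this label, separated bands are nearly
independent, with laws that do not depend on~$M$. The same holds for columns.

\subsection{Cutting a row in half}
Let $N=2n$, and cut a row into $s=(\sigma_0,\dots,\sigma_n)$ and
$t=(\sigma_0,\sigma_{N-1},\dots,\sigma_n)$. A vector $\psi\in\cH_N$ becomes a
square matrix $\psi(s,t)$. It vanishes unless $s$ and~$t$ have the same pair
$\beta\in S^2$ of end spins, so it is block diagonal. Share the weights of the
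vertical edges at $0$ and~$n$ equally between the halves. Then
$T(\sigma,\sigma')=L(s,s')L(t,t')$ for a matrix~$L$ with nonnegative entries. If
$L_{\beta\beta'}$ denotes $L$ with all but one block set to zero, then
\begin{equation}\label{eq:kraus}
 T\psi=\sum_{\beta,\beta'}L_{\beta\beta'}\,\psi\,L_{\beta\beta'}^\top .
\end{equation}
This is reflection positivity; see~\cite{LZ} for its use in the study of ground
states. The low rank approximation that follows is in the spirit
of~\cite{AKLV}.

\begin{lemma}\label{lem:rank}
Fix $\delta>0$. Then $\phi_x\approx\sum_{\alpha=1}^qu_\alpha v_\alpha^\top$
with $q\le(\#S)^{2\delta N}$, where $u_\alpha,v_\alpha$ are nonnegative and each
term lies in a single diagonal block.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\delta N\rfloor$. The sum
$\sum_{\sigma\in E_x}\|T^\ell\delta_\sigma-\phi_x(\sigma)\phi_x\|^2$ is
negligible, while $\sum_{\sigma\in E_x}\phi_x(\sigma)^2=1$. So
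$\phi_x\approx T^\ell\delta_\sigma/\phi_x(\sigma)$ for some~$\sigma$. Expand
this using~\eqref{eq:kraus}.
\end{proof}

\begin{definition}
A gapped model is \emph{local} if, for $n$ a large power of~$2$, the laws~$m_x$
of the half-row~$s$ under $\phi_x^2$, $x\in X_{2n}$, satisfy
$\sum_s\min\bigl(m_x(s),m_y(s)\bigr)\approx0$ for $x\ne y$.
\end{definition}

Thus half of a row determines its label. This is the step that needs one of the
two hypotheses of Theorem~\ref{thm:limit}.

\begin{proposition}\label{prop:simple}
A simple model is local.
\end{proposition}

\begin{proof}
We first show that $\phi_x^\top\phi_y\approx0$ in~$\|\cdot\|_2$ for $x\ne y$.
Stack an orthonormal basis $e_1,\dots,e_r$ of the range of~$P_N$ into one tall
matrix~$\Phi$. Put $R=(\Phi^\top\Phi)^{1/2}$ and $R'=(\Phi\Phi^\top)^{1/2}$;
both have squared norm~$r$. For any square matrix~$J$, with
$\hat J=1_r\otimes J$, we have the trace inequality (compare~\cite{KLS})
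\[
 \tr(\Phi^\top\hat J\Phi J^\top)\le
 \tr(R'\hat JR'\hat J^\top)^{1/2}\,\tr(RJRJ^\top)^{1/2}.
\]
Indeed, in singular bases for~$\Phi$, with singular values~$d_i$, the left side
is $\sum d_id_j\hat J_{ij}J_{ij}$, and the inequality is Cauchy--Schwarz. Sum
over $J=L_{\beta\beta'}$ and use Cauchy--Schwarz again. Writing $R'_{ij}$ for
the $r^2$ square blocks of~$R'$, we get
\[
 r\approx\sum_i\ip{e_i}{Te_i}\le
 \Bigl(\sum_{i,j}\ip{R'_{ij}}{TR'_{ij}}\Bigr)^{1/2}\ip R{TR}^{1/2}
 \le(r\lambda_N)^{1/2}\ip R{TR}^{1/2}.
\]
So $\ip R{TR}\approx\|R\|_2^2$, and the gap gives $R\approx P_NR$.

The matrix $R^2=\sum e_i^\top e_i$ does not depend on the basis, so $R$ is
$\Gamma$-invariant. The invariant part of~$P_N$ has rank one, and therefore
$R\approx\pm\sum_x\phi_x$. Thus
\[
 \sum_x\phi_x^\top\phi_x\approx R^\top R\approx\sum_{x,y}\phi_x^\top\phi_y .
\]
All entries are nonnegative, so $\|\phi_x^\top\phi_y\|_2=O(e^{-cN})$ for
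$x\ne y$.

Now apply Lemma~\ref{lem:rank} to~$\phi_x$, scaling so that $\|v_\alpha\|=1$ and
hence $\|u_\alpha\|\le2$. Take entrywise minima
\[
 g=\min\Bigl(\phi_x,\sum u_\alpha v_\alpha^\top\Bigr),\qquad
 g_\alpha=\min(\phi_x,u_\alpha v_\alpha^\top).
\]
Then $g\approx\phi_x$, $g\le\sum g_\alpha$, and
$\|g_\alpha(s,\cdot)\|^2\le u_\alpha(s)\,(\phi_xv_\alpha)(s)$. Use primes for
the same objects built from~$\phi_y$. By Cauchy--Schwarz,
\begin{align*}
 \sum_s\sqrt{m_x(s)m_y(s)}&\approx\sum_s\|g(s,\cdot)\|\,\|g'(s,\cdot)\|\\
 &\le\sum_{\alpha,\alpha'}\ip{u_\alpha}{u'_{\alpha'}}^{1/2}
 \ip{\phi_xv_\alpha}{\phi_yv'_{\alpha'}}^{1/2}
 \le2(\#S)^{4\delta N}\|\phi_x^\top\phi_y\|_2^{1/2}.
\end{align*}
The rate~$c$ was fixed before~$\delta$, so this is negligible for
small~$\delta$.
\end{proof}

For strictly positive~$\theta$ put $\kappa=(\max\theta/\min\theta)^2$. Changing
one spin of~$\sigma$ changes $T(\sigma,\sigma')$ by a factor at most~$\kappa$.
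So $\psi=T\phi_x$, which is $\approx\phi_x$, satisfies
\begin{equation}\label{eq:energy}
 \psi(\sigma)\le\kappa^{\#J}\psi(\sigma')
 \qquad\text{if $\sigma$ and $\sigma'$ agree outside the set of sites~$J$.}
\end{equation}

\begin{proposition}\label{prop:positive}
A gapped model with strictly positive~$\theta$ is local.
\end{proposition}

\begin{proof}
Fix a large power of two~$j$. Divide a row into $j$~equal periods, each
consisting of an \emph{arc} followed by a gap of length~$N/j^2$. Let $J_i$ be
the union of the $i$th arc and all the gaps, so that $\#J_i\le2N/j$. Call a row
\emph{stable} if, for each~$i$, no change within~$J_i$ alters its label.
Stability depends only on the arcs, and so does the label of a stable row.
By~\eqref{eq:energy}, the unstable rows in~$E_x$ have $\psi^2$-mass at most
\[
 j\,(\kappa^2\#S)^{2N/j}\sum_{\sigma'\notin E_x}\psi(\sigma')^2 .
\]
The last sum is $O(e^{-cN})$ with $c$ independent of~$j$. So for large~$j$ the
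unstable rows have negligible probability.

Work on the $N\times N$ torus and condition on the column label~$y$. By
Lemma~\ref{lem:bands} for columns, the arcs of a given row have law
$\approx n_y^{\otimes j}$ for some probability measure~$n_y$. Take two
independent samples of $n_y^{\otimes j}$, and pass from one to the other by
replacing one arc at a time. Each intermediate configuration has the same law,
so all are stable outside a negligible event. The two samples therefore have the
same label. Hence the row label equals some~$\pi(y)$ outside a negligible event.

The row label is nearly uniform, so $\pi$ is a bijection. For $y\ne y'$ it
follows that
\[
 \Bigl(\sum\min(n_y,n_{y'})\Bigr)^j\le
 \sum\min\bigl(n_y^{\otimes j},n_{y'}^{\otimes j}\bigr)\approx0 .
\]
So the first arc determines~$y$, and with it the row label. That arc lies in the
half-row.
\end{proof}

\subsection{The order parameter}

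\begin{proposition}\label{prop:order}
For a local model there is a $\Gamma$-set~$X$ and, for each large power of
two~$n$, an equivariant map~$o_n$ from an invariant subset of~$S^{n+1}$ to~$X$,
with the following property. Consider an untwisted torus whose sides are at
least~$2n$ and comparable to~$n$. Outside a negligible event, $o_n$ is defined
and takes one value on all horizontal segments of $n+1$ sites, and this value
corresponds bijectively to the row label and to the column label. The bijections
are equivariant. Each is independent of~$n$ and of the other side of the torus.
\end{proposition}

\begin{proof}
Let $o_n(s)\in X_{2n}$ be an~$x$ that maximizes $m_x(s)$. Leave it undefined
at~$s$ if $o_n(\gamma s)\ne\gamma o_n(s)$ for some~$\gamma$; this discards
negligible $m_x$-mass. Equalities of random variables below hold outside
negligible events.

On the $2n\times M$ torus the row label~$x$ is a function of the left half of a
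row. By rotation it is also a function of the right half. Given columns $0$
and~$n$, the two halves are independent. Two conditionally independent variables
that agree are a function of the condition, so $x$ is a function of these two
columns. Likewise it is a function of columns $n/2$ and~$3n/2$. Given the column
label~$y$, the four columns are nearly independent. Hence $x$ is a function
of~$y$, and the function is bijective because $x$ is nearly uniform.

It follows that under the measure~$\mu_y$ on a band of $n+1$ columns, $o_n$
takes this one value in every row. That measure does not depend on the number of
columns of the torus. So on the $N\times M$ torus, too, $o_n$ records the column
label. Its values in two distant rows agree, and are nearly independent given
the row label. So it records the row label as well.

Each bijection is determined by band measures, so it is equivariant and
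independent of the other side. On the $8n\times8n$ torus, $o_n$ and~$o_{2n}$
determine each other equivariantly. Rename the values of~$o_{2n}$, inductively,
so that they agree. Changing one side at a time, Lemma~\ref{lem:bands} shows
that they agree on every comparable torus on which both apply.
\end{proof}

We henceforth index row vacua~$\phi_x$ and column vacua~$\phi'_x$ by the value
$x\in X$ of the order parameter.

\section{Twisted sectors and disorder operators}\label{sec:twist}

The model is local throughout this section. By~\eqref{eq:cross},
$\tr T_{N,a}^M\approx\#X^a$. Lemma~\ref{lem:three} then gives
$T_{N,a}^M\approx P_{N,a}$, a spectral projection of rank~$\#X^a$.
Lemma~\ref{lem:basis} provides it with disjointly supported nonnegative vacua.

For even~$M$, let $U^I_g$ apply $g\in\Gamma$ to the sites of
$I=\{0,\dots,M/2\}$. The operator
\[
 D_g=V^{1/2}KU_g^IV^{1/2}\quad\text{on }\cH_M
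\]
inserts a pair of disorder operators. Since $U_g^I$ commutes with~$K$, we have
$\|D_g\|\le\lambda_M$.

\begin{proposition}\label{prop:overlap}
The vacua of~$T_{N,a}$ can be indexed as $\phi_{a,x}$, $x\in X^a$, so that
$U_b\phi_{a,x}\approx\phi_{bab^{-1},bx}$. There are numbers $w(x,g)\ge0$,
independent of $N$ and~$M$, with
\begin{align}
 \ip{\phi'_x}{D_g\phi'_{ax}}&\approx
 \begin{cases}w(x,g)^2,&ax=x,\\0,&ax\ne x,\end{cases}\label{eq:disorder}\\
 \ip{\phi_{a,x}}{T_{a,a'}\phi_{a',x'}}&\approx\delta_{xx'}\,w(x,a'a^{-1}).
 \label{eq:overlap}
\end{align}
They satisfy $w(x,e)=1$ and $w(\gamma x,\gamma g\gamma^{-1})=w(x,g)$, and
$w(x,g)=0$ unless $gx=x$.
\end{proposition}

\begin{proof}
Take $N/8<n\le N/4$ and $M\ge N/2$. Let $\Pi_x$ be multiplication by the
indicator that $o_n=x$ on the segment in the middle of a row. On the $N\times M$
torus, twist the seam by~$a'$ in the rows of~$I$ and by~$a$ in the other rows.
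Insert $\Pi_{x'}$ in the middle row of~$I$, and $\Pi_x$ in the middle row of its
complement. We compute the resulting partition function~$Z$ in two ways.

By columns, the seam contributes $D_gU_a$, where $g=a'a^{-1}$. The band that
contains the two segments contributes a nonnegative matrix, entrywise at
most~$T_M^n$. By Proposition~\ref{prop:order}, its matrix element between
$\phi'_y$ and~$\phi'_{y'}$ is $\approx1$ if $y=y'=x=x'$, and $\approx0$
otherwise. On either side of the band stands a long power of~$T_M$. Equating the
result with the computation by rows gives
\begin{equation}\label{eq:two}
 \delta_{xx'}\ip{\phi'_x}{D_g\phi'_{ax}}\approx Z\approx
 \tr\bigl(P_a\Pi_xP_a\,T_{a,a'}\,P_{a'}\Pi_{x'}P_{a'}\,T_{a',a}\bigr).
\end{equation}

First take $a'=a$. The left side is $\approx1$ if $x=x'\in X^a$, and $\approx0$
otherwise. The right side is $\approx\sum_zp_z(x)p_z(x')$, where $\phi_z$ runs
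over the vacua of~$T_a$ and $p_z(x)=\|\Pi_x\phi_z\|^2$. By~\eqref{eq:perm}, each
$x\in X^a$ singles out one vacuum~$\phi_{a,x}$, and
\[
 P_a\Pi_xP_a\approx\phi_{a,x}\otimes\phi_{a,x}\quad(x\in X^a),\qquad
 P_a\Pi_xP_a\approx0\quad(x\notin X^a).
\]
Since $U_b\Pi_xU_b^{-1}=\Pi_{bx}$, this indexing is equivariant.

In general, \eqref{eq:two} now shows that $\ip{\phi'_x}{D_g\phi'_{ax}}$ is
negligible unless $a$ and~$g$ both fix~$x$. For $x\in X^a$ and $x'\in X^{a'}$ it
reads
\[
 \ip{\phi_{a,x}}{T_{a,a'}\phi_{a',x'}}^2\approx
 \delta_{xx'}\ip{\phi'_x}{D_g\phi'_x}.
\]
The left side does not depend on~$M$. Taking $a=e$, we see that the values of
$\ip{\phi'_x}{D_g\phi'_x}$ at $M$ and~$M+2$ differ negligibly. So they converge
exponentially to a limit $w(x,g)^2$. Finally, the inner product on the left is
nonnegative, so we may take square roots. The remaining properties of~$w$ follow
from~\eqref{eq:disorder}.
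\end{proof}

The last step is the one that excludes central extensions: reading the torus in
two ways determines the overlaps up to sign, and positivity fixes the sign.
Substituting~\eqref{eq:overlap} in~\eqref{eq:Z} gives, for all $a,b\in\Gamma$,
\begin{equation}\label{eq:torus}
 Z_{N,M}(a,b)\approx\sum_{x\in X^a\cap X^b}w(x,bab^{-1}a^{-1}).
\end{equation}

The \emph{$d$th power} of a model has spin set~$S^d$, weight
$\theta^{\otimes d}$, and group $\Gamma^d\rtimes\mathfrak S_d$. It is gapped by
Proposition~\ref{prop:gap}(b). Its vacua are tensor products of vacua, so it is
local, with set of vacua~$X^d$. For a $j$-cycle~$\pi$ acting on the $j$th power,
put
\[
 w_j(x)=w\bigl((x,\dots,x),\pi\bigr).
\]
This depends only on the orbit of~$x$, and $w_1=1$.

\begin{proposition}\label{prop:nonzero}
We have $w_j(x)>0$ for all $j$ and~$x$. If $\theta$ is strictly positive, then
$w(x,g)>0$ whenever $gx=x$.
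\end{proposition}

\begin{proof}
The convergence in~\eqref{eq:disorder} is exponential. So in each case it is
enough to bound the left side below by~$e^{-\eta M}$, for every $\eta>0$ and
large~$M$.

Let $\xi=K^{1/2}V^{1/2}\phi'_x$, so that $\|\xi\|\approx1$, and let $\rho$ be
its reduced density matrix on~$I$. Then
\[
 w_j(x)^2\approx\ip{\xi^{\otimes j}}{U_\pi^I\xi^{\otimes j}}=\tr\rho^j .
\]
Each term in Lemma~\ref{lem:rank} is the product of a function on~$I$ and a
function on its complement. It remains so after we apply $V^{1/2}$, since its
end spins are fixed, and then~$K^{1/2}$. So $\xi$ is negligibly close to a
vector of Schmidt rank at most $q=(\#S)^{2\delta M}$. Hence $\|\rho\|\ge1/2q$
and $\tr\rho^j\ge(2q)^{-j}$, with $\delta$ arbitrary.

Now let $\theta$ be strictly positive, $gx=x$, and $\psi=T\phi'_x$. Entrywise,
$D_g\ge\kappa^{-1}TU_g^I$. So it suffices to bound $\ip\psi{U_g^I\psi}$ below.
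Let $J$ consist of two intervals of length~$\delta M$ around the ends of~$I$,
and let $p$ be the marginal of~$\psi^2$ on the two remaining arcs. Up to a
negligible error, $\psi^2$ is the law of a column of the $M\times M$ torus given
the row label~$x$. By Lemma~\ref{lem:bands} the two arcs are nearly independent.
Their laws are nearly $g$-invariant, since $U_g\phi_x\approx\phi_x$. Hence
$U_g^Ip\approx p$. By~\eqref{eq:energy},
$\psi^2\ge(\kappa^2\#S)^{-\#J}p$, and so
\[
 \ip\psi{U_g^I\psi}\ge(\kappa^2\#S)^{-\#J}\sum\sqrt{p\cdot U_g^Ip}
 \ge\tfrac12(\kappa^2\#S)^{-\#J}.\qedhere
\]
\end{proof}

\section{Surfaces, phases, and duality}\label{sec:surfaces}

We return to the Ising model of~$G$.

\subsection{Square-tiled surfaces}\label{ss:surf}
\begin{proof}[Proof of Theorem~\ref{thm:limit}\textup{(i)} and \textup{(ii)}]
The model is local by Proposition~\ref{prop:simple} or~\ref{prop:positive}. The
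eigenvalue statement in~(i) follows from $T_{N,g}^N\approx P_{N,g}$. By
Proposition~\ref{prop:overlap}, the character of the centralizer of~$g$ on the
range of~$P_{N,g}$ tends to its character on $\Fun(X^g)$. So the two are equal
for large~$N$.

For~(ii) we regard the cone points as twist fields in a power of the model, as
in the replica method~\cite{CC}. Let the right and upper neighbors of square~$i$
be $\alpha(i)$ and~$\beta(i)$. Trivialize $Q$ on each square, with transition
elements $a_i$ and~$b_i$ across its right and upper sides. Define
$a,b\in G^d\rtimes\mathfrak S_d$ by
\[
 (as)_i=a_is_{\alpha(i)},\qquad(bs)_i=b_is_{\beta(i)} .
\]
Stacking the squares identifies $\rI_\theta(Y,\Lambda_N)[Q]$ with
$Z_{N,N}(a,b)$ for the $d$th power of the model. The points of~$X^d$ fixed by
$a$ and~$b$ are the sections of $Q\times_GX$.

The commutator $g=bab^{-1}a^{-1}$ has the form $(gs)_i=g_is_{\pi(i)}$. The
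cycles of~$\pi$ correspond to the corners~$p$ and have lengths~$j_p$. The
product of the~$g_i$ along a cycle is the holonomy of~$Q$ around~$p$, which is
trivial. So we can solve $\gamma_{\pi(i)}=\gamma_ig_i$ for some $\gamma\in G^d$,
and then $\gamma g\gamma^{-1}=\pi$.

Let $x\in X^d$ be a section. Since $Y$ is connected, its entries lie in one
orbit~$G/H_i$. The tuple~$\gamma x$ is fixed by~$\pi$, so it is constant on
cycles. The left side of~\eqref{eq:disorder} is multiplicative over tensor
factors, and so
\[
 w(x,g)=w(\gamma x,\pi)=\prod_pw_{i,j_p},
\]
where $w_{i,j}$ is the value of~$w_j$ on~$G/H_i$. It is positive by
Proposition~\ref{prop:nonzero}. Now \eqref{eq:torus} is~\eqref{eq:main}.
\end{proof}

\subsection{Gibbs measures and the conjecture}\label{ss:gibbs}
\begin{proof}[Proof of Theorem~\ref{thm:limit}\textup{(iii)}]
Condition the untwisted $N\times M$ torus on the value $x\in X$, and consider
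the law of a box of side at most $\min(N,M)/2$. By Lemma~\ref{lem:bands}, it
changes negligibly when we change $M$ or~$N$. So along square tori these laws
converge to a measure~$\nu_x$ on~$G^{\ZZ^2}$, and $\nu_x(o_n=x)\to1$ as
$n\to\infty$. The measure is translation invariant, and $g\nu_x=\nu_{gx}$. It is
Gibbs, because the condition can be imposed on a row far from the box. The
averages of~$\nu_x$ over two different orbits are the required measures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Theorem~\ref{thm:limit}, $k=1$ in both cases, and \eqref{eq:main} gives the
convergence. Suppose that $\rB_{H',\alpha}(Y)$ is a nonzero multiple
of~$\rB_H(Y)$ on each~$Y$. Every class $z\in H_2(H';\ZZ)$ is represented by an
$H'$-bundle on a connected closed surface. Adding handles, we may take its
holonomy group to be all of~$H'$, and the surface~$Y$ to be the same for
all~$z$. For the induced $G$-bundle~$Q_z$,
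\[
 \rB_H(Y)[Q_z]=\#(G/H)^{H'},\qquad
 \rB_{H',\alpha}(Y)[Q_z]=\sum_{n\in N_G(H')/H'}\ip{n^*\alpha}z .
\]
The first expression does not depend on~$z$. The second is positive at $z=0$,
and its average over~$z$ vanishes unless $\alpha=0$. So $\alpha=0$, and $H'$
fixes a point of~$G/H$. By symmetry $H$ fixes a point of~$G/H'$, so the two
subgroups are conjugate.
\end{proof}

\subsection{Openness}\label{ss:open}
\begin{proof}[Proof of Theorem~\ref{thm:test}]
The equivalence follows from Propositions~\ref{prop:gap} and~\ref{prop:test}.
The normalized $W(L,L)$ is continuous in~$\theta$ by Lemma~\ref{lem:basic}. So
the test holds, with a common~$L$, on a neighborhood of any simple weight.

The constants in Proposition~\ref{prop:gap}(c) are uniform on that neighborhood.
The proofs of Propositions~\ref{prop:simple} and~\ref{prop:order} use only these
constants and~$\#G$. Hence there is one~$N$ with $X\cong X_N$ throughout the
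neighborhood. For this~$N$ the projection~$P_N$ is continuous in~$\theta$, so
the $G$-set~$X_N$ is locally constant by~\eqref{eq:perm}.

Finally, if $\theta$ is the normalized characteristic function of~$H$, then
$\rI_\theta(Y,\Lambda_N)=\rB_H(Y)$ exactly. Burnside's lemma gives $W=1$, so
$\theta$ is simple and $H(\theta)=H$.
\end{proof}

\subsection{Duality}\label{ss:dual}
\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(i) On the square torus, the duality theorem \cite[\S4.5]{FT} states that
\begin{equation}\label{eq:KW}
 Z^\vee_{N,M}(\chi,\chi')=\frac1{\#G}\sum_{a,b\in G}
 \chi(b)\,\overline{\chi'(a)}\,Z_{N,M}(a,b),
\end{equation}
where $Z^\vee$ is formed with the unitary Fourier transform~$\theta^\vee$. Set
$\chi=1$ and average over~$\chi'$ to get $W^\vee=W$. So the two models have the
same normalization and the same nonzero invariant eigenvalues. If they are
simple, $Z_{N,N}$ tends to $\#(G/H)$ times the indicator of $H\times H$. Its
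transform is $\#H$ times the indicator of $H^\perp\times H^\perp$.

(ii) The two-point function is $\tr(T^{N-1}D_g)/\tr T^N$.
By~\eqref{eq:disorder} it tends to $r^{-1}\sum_xw(x,g)^2$. By
Propositions~\ref{prop:overlap} and~\ref{prop:nonzero}, this is positive exactly
when $g$ fixes a point of~$G/H$.

(iii) Let $O$ be multiplication by $\chi(\sigma_u)\overline{\chi(\sigma_v)}$,
where $u,v$ are the two sites. The duality theorem with defects
\cite[Theorem~1.13]{FT} is \eqref{eq:KW} with $O$ inserted on the right and the
dual disorder operator~$D^\vee_\chi$ on the left. Averaging as in~(i) gives
\[
 \tr\bigl(OT^N\bigr)\big|_{\mathrm{inv}}
 =\tr\bigl(D^\vee_\chi(T^\vee)^{N-1}\bigr)\big|_{\mathrm{inv}} .
\]
The invariant vacuum is $\approx r^{-1/2}\sum\phi_x$, and the~$\phi_x$ have
disjoint supports. So the left side is
$\approx r^{-1}\sum\ip{\phi_x}{O\phi_x}$, which is $\approx$ the two-point
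function of the order operator. By~\eqref{eq:disorder}, the right side tends to
the limit computed in~(ii), taken for the dual model. Now apply (i) and~(ii).

(iv) By \cite[Theorem~8.13]{FT}, the dual partition vector is, up to scale, the
image of $\rI_\theta(Y,\Lambda_N)$ under electromagnetic duality. This linear
isomorphism does not depend on~$N$, and it carries $\rB_H$ to the theory defined
by $\Rep(H)$ \cite[\S3.2]{FT}. Apply it to~\eqref{eq:main}.
\end{proof}

\section{A gapped model with a central extension}\label{sec:example}

We build a disordered model whose steps are so short that a central element
cannot be the holonomy around a face, and then divide by that element. The
resulting direct sum is a lattice instance of decomposition~\cite{HHPSA}.

\subsection{A disordered model with short steps}
We use two facts from the exact solution of the $\ZZ/2$ Ising model
\cite{On,Ka}. Let $y$ be the ratio of the weights of unequal and equal
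neighbors. For $\sqrt2-1<y<1$ the torus partition function is
$e^{fN^2}\bigl(1+O(e^{-cN})\bigr)$. The probability that a given edge has
unequal spins tends, as $N\to\infty$, to a continuous function~$p(y)$ with
$p(\sqrt2-1)=\frac12(1-1/\sqrt2)$.

Write $y=2t/(1+t^2)$ with $0<t<1$. Put a spin at the midpoint of each edge, and
give each half-edge the weight~$1$ or~$t$ according as its spins agree or
differ. Summing over the midpoints recovers the Ising model. The probability
that a given half-edge has unequal spins tends to
\[
 \frac p2+(1-p)\,\frac{1-\sqrt{1-y^2}}2,
\]
which is $0.1115\ldots$ at $y=\sqrt2-1$. Fix a slightly larger~$y$ for which it
is less than~$0.12$.

Let $n$ be even and $F=(\ZZ/2)^n$, with Hamming weight~$|v|$. Define
\[
 h(v)=\begin{cases}t^{|v|},&|v|<n/8,\\0,&\text{otherwise,}\end{cases}
 \qquad\theta_n=h*h .
\]
Then $\theta_n$ is admissible, is invariant under permutations of coordinates,
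and is supported where $|v|<n/4$.

\begin{lemma}\label{lem:short}
For large~$n$ the model with weight~$\theta_n$ is gapped, with $r=1$.
\end{lemma}

\begin{proof}
We use unnormalized weights. Without the cutoff we would have $n$~independent
Ising models. The cutoff multiplies their partition function by the probability
that no half-edge has unequal spins in $n/8$ or more of the copies. Since
$0.12<\frac18$, Hoeffding's inequality shows that for large~$N$ this probability
is at least $1-4N^2e^{-c'n}$. So for both $N=n$ and $N=n^4$,
\[
 \log Z_{N,N}=nfN^2+o(1)\qquad(n\to\infty).
\]
By~\eqref{eq:f} with $N=n^4$, the free energy of~$\theta_n$ is $nf+O(n^{-3})$.
Hence the normalized $Z_{n,n}$ tends to~$1$. Apply Proposition~\ref{prop:test}
with $\Gamma$ trivial, for which $\delta_0$ does not depend on~$n$.
\end{proof}

\subsection{The quotient}
\begin{proof}[Proof of Theorem~\ref{thm:example}]
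Fix such an~$n$. Let $\tilde G=F\rtimes\langle\tau\rangle$, where $\tau$
exchanges the two halves of the coordinates, and put
$\tilde\theta(v,\tau^i)=\theta_n(v)$. This model is that of
Lemma~\ref{lem:short} together with a free two-valued spin. So it is gapped with
$r=1$. After normalization, \eqref{eq:torus} gives
$\tilde Z_{N,M}(\tilde a,\tilde b)\approx1$ for all commuting
$\tilde a,\tilde b$.

The element $z=(1,\dots,1)\in F$ is central. It is the commutator of~$\tau$ with
the indicator~$v_0$ of the first half of the coordinates. Let
$G=\tilde G/\langle z\rangle$, and let $\theta(g)$ be the sum of~$\tilde\theta$
over the two lifts of~$g$. Then $\theta$ is admissible.

Expand this sum on every edge of the torus, and lift the $NM$ spins. For
commuting $a,b\in G$, this writes $Z_{N,M}(a,b)$ as $2^{-NM}$ times the sum of
the $\tilde\theta$-partition functions over all lifts of the connection
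to~$\tilde G$. A lift with holonomy~$z$ around some face contributes zero,
because $z$ is not a product of four elements of the support of~$\tilde\theta$.
Flat lifts exist exactly when the lifts of $a$ and~$b$ commute. They then form
four classes under $\langle z\rangle$-valued gauge transformations, each of size
$2^{NM-1}$. Therefore
\[
 Z_{N,M}(a,b)\approx1+\epsilon(a,b),
\]
where $\epsilon(a,b)=\pm1$ is the commutator of the lifts.

In particular $\theta$ is normalized and $W(N,M)\approx2$. By
Lemma~\ref{lem:three}, $\theta$ is gapped with $k=2$. If $\alpha$ is the class
of the extension~$\tilde G$, then $1+\epsilon$ is the torus partition function
of $\rB_G\oplus\rB_{G,\alpha}$. For the images $a,b$ of $v_0,\tau$ we have
$\epsilon(a,b)=-1$, so $\alpha\ne0$. The limit is~$2$ at $(e,e)$, $(a,e)$
and~$(e,b)$, but $0$ at~$(a,b)$. No function of the form $\#(X^a\cap X^b)$ takes
these values.
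\end{proof}

\end{document}
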